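\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{{\mathcal Q}}
\newcommand{\PN}{{\mathbb P}}
\newcommand{\KC}{{\mathbb C}}
\newcommand{\KH}{{\mathbb H}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\db}{\bar\partial}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Quadric structures and the K\"ahler--Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Jahnke and Radloff's classification of projective
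manifolds with a quadric structure.
\end{abstract}
\maketitle

\section*{Introduction}

A {\em quadric structure} on a complex manifold $M$ of dimension $m$ is an atlas
with values in the smooth hyperquadric $\Q_m\subset\PN_{m+1}$ whose coordinate
changes are restrictions of automorphisms of $\Q_m$. It is the flat case of a
{\em holomorphic conformal structure}, that is, of a non--degenerate holomorphic
quadratic form on $T_M$ with values in a line bundle. The study of compact
manifolds with such structures goes back to Kobayashi and Ochiai, who treated
surfaces and the K\"ahler--Einstein case (\cite{KO2}):

\begin{theorem}
A compact K\"ahler--Einstein manifold with a holomorphic conformal structure is
\begin{enumerate}
\item the quadric $\Q_m$,
\item a finite \'etale quotient of a torus, or
\item a quotient of the bounded symmetric domain dual to $\Q_m$.
\end{enumerate}
\end{theorem}

Projective manifolds with $K_M$ not nef were studied by Ye (\cite{Ye}), uniruled
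ones by Hwang and Mok (\cite{HM}), and threefolds by Jahnke and Radloff
(\cite{JR1}). In the flat case Jahnke and Radloff then completed the list in all
dimensions (\cite{JR2}). We give a new proof of their result:

\begin{theorem}\label{main}
Suppose a projective manifold $M$ has a quadric structure but no
K\"ahler--Einstein metric. Then $\dim M=2$, there is a fibration $\pi:M\lra C$
onto a curve with rational or elliptic general fiber $F$, and
\[M\simeq F\times_\rho C\quad\mbox{for some representation }\ 
\rho:\Gamma\lra\Aut(F).\]
If $\pi$ has no multiple fibers, in particular if $F$ is rational, then
$\Gamma=\pi_1(C)$ and $\pi$ is a fiber bundle. Otherwise this holds for a finite
\'etale cover of $M$.
\end{theorem}

In the statement $C$ is given the orbifold structure defined by the
multiplicities of the fibers, $\Gamma$ is the deck group of its universal cover
$\tilde C$, and $F\times_\rho C$ is the quotient of $F\times\tilde C$ by the
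diagonal action. The arXiv version of \cite{JR2} does not mention multiple fibers
in the statement, since they disappear on an \'etale cover taken during the
proof. They do occur, see Example~\ref{mult}.

The difficulty is to exclude that $m\ge3$ and $K_M$ is nef of numerical dimension
$0<\nu<m$. In \cite{JR2} one first proves abundance for $M$, using theorems of
Zuo, Kawamata and Lai. The Beauville--Bogomolov decomposition and Koll\'ar's
results on large fundamental groups then turn a cover of $M$ into an abelian
group scheme. This is finally excluded by Arakelov inequalities, semistability of
Higgs bundles and uniformization of the base. Later work of Biswas and McKay on
more general geometries (\cite{BM}, \cite{McK}) also proceeds by constructing
fibrations.

For $m\ge 3$ and $K_M$ nef we construct no fibration and no pluricanonical
section. Instead we run the K\"ahler--Ricci flow $\omega_t$ and note that, by the
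maximum principle, {\em the conformal structure stays bounded}. This is compared
with the growth of the class $[\omega_t]$. For even $m$ the Hodge--Riemann
relations immediately give $\nu\in\{0,m\}$, even without flatness. For odd $m$ two
integrations show that $0<\nu<m$ would force $2\nu=m$. No curvature estimates or
convergence results for the flow are needed. Beyond Hodge theory, this step uses
only the existence of the flow and, for odd $m$, of a harmonic metric on a flat
bundle. The other cases follow from the cone and contraction theorems, classical
facts on Fano manifolds and surfaces, and the theorems of Aubin and Yau.

\medskip

\noindent{\bf Notation.} Manifolds are connected, and $M$ is compact K\"ahler of
dimension $m$. Since curves are K\"ahler--Einstein, we assume $m\ge2$. Line
bundles are written additively and $\equiv$ is numerical equivalence. We put
$\kappa=2\pi c_1(K_M)\in H^{1,1}(M)$. This class contains $-\Ric(\omega)$ for
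every K\"ahler form $\omega$. If $K_M$ is nef, its {\em numerical dimension} $\nu$
is the largest $k$ with $\kappa^k\ne0$. For $k\le\nu$ the class $\kappa^k$
contains a nonzero positive current, so $\kappa^k[\omega]^{m-k}>0$.

\section{Quadric structures and conformal structures}

\subsection{Development}
Let $M$ have a quadric structure. Analytic continuation of a chart gives a local
biholomorphism $\psi:\tilde M\lra\Q_m$ from the universal cover, equivariant for
a representation $\pi_1(M)\lra\Aut(\Q_m)=PO(m+2,\KC)$. A holomorphic map
$f:F\lra M$ from a simply connected manifold lifts to $\tilde M$. Composing with
$\psi$ we obtain $\hat f:F\lra\Q_m$ with
\begin{equation}\label{dev}
f^*T_M\simeq\hat f^*T_{\Q_m},\qquad -f^*K_M\simeq\hat f^*\O(m).
\end{equation}

\subsection{Holomorphic conformal structures}
We write a conformal structure as $g\in H^0(M,S^2\Omega^1_M\otimes L)$. It is an
isomorphism $T_M\simeq\Omega^1_M\otimes L$, and its determinant gives
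\begin{equation}\label{LK}
mL\simeq-2K_M.
\end{equation}
The lines on $\Q_m$ define the null cones of an $\Aut(\Q_m)$--invariant conformal
structure. Therefore every quadric structure induces such a $g$.

Let $\langle\ ,\ \rangle$ be the dual pairing on $(1,0)$--forms, with values in
$L^*$. For $(1,1)$--forms $\alpha=\sum\alpha_k\wedge d\bar z^k$ and
$\beta=\sum\beta_l\wedge d\bar z^l$ put
\[\langle\alpha,\beta\rangle=\sum_{k,l}\langle\alpha_k,\beta_l\rangle\,
d\bar z^k\wedge d\bar z^l\ \in A^{0,2}(M,L^*).\]
As $g$ is symmetric, $\langle\alpha,\alpha\rangle=0$. The next lemma is a
contracted form of the known formula for the Atiyah class of $M$ (\cite{KO2},
\cite{JR2}). We prove it directly.

\begin{lemma}\label{exact}
If $m\ne2$ and $\omega$ is a K\"ahler form, then
$\langle\omega,\Ric(\omega)\rangle$ is $\db$--exact.
\end{lemma}

\begin{proof}
A local trivialization of $L$ turns $g$ into a holomorphic metric $g_U$, with a
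holomorphic volume form ${\rm vol}_U$ and a divergence operator $\delta_U$ on
$(1,0)$--forms. Put $\phi=\log|{\rm vol}_U|^2_\omega$, so that
$i\partial\db\phi=\Ric(\omega)$. Replacing $g_U$ by $e^{2f}g_U$ changes
$\partial\phi$ into $\partial\phi+m\,df$, and $\delta_U\xi$ into
$e^{-2f}(\delta_U\xi+(m-2)\langle df,\xi\rangle)$. Hence
\[\delta\xi=\delta_U\xi-\tfrac{m-2}{m}\langle\partial\phi,\xi\rangle\]
is a global operator with values in $L^*$. It is linear over antiholomorphic
functions. Writing $\omega=\sum\alpha_l\wedge d\bar z^l$, we therefore get a
global form $\delta\omega=\sum\delta(\alpha_l)\,d\bar z^l$. Since $\delta_U$ has
holomorphic coefficients,
\[\partial_{\bar k}\delta(\alpha_l)=\delta(\partial_{\bar k}\alpha_l)
-\tfrac{m-2}{m}\langle\partial_{\bar k}\partial\phi,\alpha_l\rangle.\]
The first term on the right is symmetric in $k,l$, because $\db\omega=0$. Thus
$\db(\delta\omega)=-i\,\frac{m-2}{m}\langle\omega,\Ric(\omega)\rangle$.
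\end{proof}

\section{Classification}

In this section $M$ is projective with a quadric structure. We prove
Theorem~\ref{main} up to one case, which is excluded in Section~\ref{numdim}.

\subsection{Rational curves}
Let $f:\PN_1\lra M$ be non--constant. As in \cite{JR2}, we read off from
(\ref{dev}) that $f^*T_M$ is globally generated and $\deg f^*K_M<0$. In particular
$M$ has no rational curves if $K_M$ is nef.

\begin{proposition}\label{notnef}
If $K_M$ is not nef, then $M\simeq\Q_m$, or $M$ is a $\PN_1$--bundle over a curve.
\end{proposition}

\begin{proof}
By the cone and contraction theorems (\cite{KM}, 3.7) there is a contraction
$M\lra B$ of a $K_M$--negative extremal ray spanned by a rational curve. This
curve is free, so its deformations cover an open set and $\dim B<m$. A general
fiber $f:F\hookrightarrow M$ is a Fano manifold, hence simply connected
(\cite{Kob}, \cite{Yau}). The map $\hat f$ is an immersion. So $H=\hat f^*\O(1)$
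is ample, and $-K_F=mH$ by (\ref{dev}). By Kobayashi and Ochiai's bound on the
index (\cite{KO1}) we have $m\le\dim F+1$, with equality only for
$(F,H)\simeq(\PN_{m-1},\O(1))$.

If $F=M$, then $\hat f$ is an \'etale cover of $\Q_m$, hence an isomorphism.
Otherwise $\hat f$ embeds $\PN_{m-1}$ linearly in $\Q_m$. Linear subspaces of
$\Q_m$ have dimension at most $m/2$, so $m=2$. An extremal contraction of a smooth
surface onto a curve is a $\PN_1$--bundle.
\end{proof}

\subsection{Minimal case}
The extreme values of $\nu$ are settled by a standard argument.

\begin{proposition}\label{KE}
If $K_M$ is nef and $\nu\in\{0,m\}$, then $M$ is K\"ahler--Einstein.
\end{proposition}

\begin{proof}
By \cite{Au} and \cite{Yau} it suffices that $\kappa=0$ or $K_M$ is ample. Let
$\nu=m$. Then $K_M$ is big, so $K_M\equiv A+E$ with ${\mathbb Q}$--divisors $A$
ample and $E$ effective. For small rational $\varepsilon>0$ the pair
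$(M,\varepsilon E)$ is klt. There are no rational curves, so $K_M+\varepsilon E$
is nef by the cone theorem. Hence
$(1+\varepsilon)K_M\equiv(K_M+\varepsilon E)+\varepsilon A$ is ample.
\end{proof}

\subsection{Surfaces}
For $m=2$ two cases are left.

\begin{proposition}\label{surf}
Let $m=2$. Assume that $M$ is a $\PN_1$--bundle over a curve, or that $K_M$ is nef
and $\nu=1$. Then $M$ has the form described in Theorem~\ref{main}.
\end{proposition}

\begin{proof}
In the first case let $\pi:M\lra C$ be the ruling. In the second case the
classification of surfaces gives an elliptic fibration $\pi:M\lra C$ (\cite{BHPV},
VI.1). Since there are no rational curves, Kodaira's list (\cite{BHPV}, V.7) shows
that its singular fibers are multiples $k_iF_i$ of smooth curves. In both cases
the conormal directions of the reduced fibers form a subbundle
\[N=\pi^*K_C+\sum(k_i-1)F_i\ \subset\ \Omega_M^1.\]
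In the elliptic case $c_1^2=c_2=0$, so $\chi(\O_M)=0$, and the canonical bundle
formula (\cite{BHPV}, V.12) gives $K_M\equiv N$.

The restriction of $\langle\ ,\ \rangle$ to $N$ is a section of
$-2N-L\equiv K_M-2N$. This bundle has degree $-2$ on the fibers in the ruled case,
and it is $\equiv-K_M$ in the elliptic case. So the section vanishes. This means
that at every point the tangent line to the reduced fiber is one of the two null
lines of $g$. The other null line defines a holomorphic foliation transverse to
all reduced fibers.

Let $\tilde C\lra C=\tilde C/\Gamma$ be the orbifold universal cover. It is the
usual one in the ruled case. In the elliptic case the orbifold canonical class has
positive degree because $N\equiv K_M$, so $\tilde C$ is the upper half plane $\KH$
and $\Gamma$ is a cocompact Fuchsian group. The normalization $M'$ of
$M\times_C\tilde C$ is an unramified $\Gamma$--cover of $M$, and $M'\lra\tilde C$
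is a proper submersion with a transverse holomorphic foliation. As $\tilde C$ is
simply connected, transport along the leaves gives $M'\simeq F\times\tilde C$. The
group $\Gamma$ preserves both foliations of this product, so it acts diagonally.
Finally, if there are multiple fibers, a torsion free subgroup of finite index in
$\Gamma$ yields the required \'etale cover.
\end{proof}

\begin{example}\label{mult}
Let $B$ be a curve of genus two with hyperelliptic involution $\sigma$, and let
$e$ be a point of order two on an elliptic curve $F$. Let $M$ be the quotient of
$F\times B$ by $(x,b)\mapsto(x+e,\sigma b)$. Its fundamental group acts on
$\KC\times\KH\subset\PN_1\times\PN_1=\Q_2$ by pairs of M\"obius maps, so $M$ has a
quadric structure. The map $M\lra B/\sigma$ has six double fibers, and $K_M$ is
numerically the pullback of an ample class. Hence $M$ is not K\"ahler--Einstein,
and this is its only fibration with rational or elliptic fibers. It is not a fiber
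bundle.
\end{example}

\section{The numerical dimension}\label{numdim}

In view of Propositions~\ref{notnef}, \ref{KE} and \ref{surf}, the following
statement completes the proof of Theorem~\ref{main}.

\begin{proposition}\label{key}
Let $M$ be compact K\"ahler of dimension $m\ge3$, with $K_M$ nef and with a
holomorphic conformal structure. If $m$ is odd, assume that it comes from a
quadric structure. Then $\nu=0$ or $\nu=m$.
\end{proposition}

We prove it for even $m$ in \S\ref{even} and for odd $m$ in \S\ref{odd}.

\subsection{The flow}
Fix a K\"ahler form $\omega_0$ and put $\eta=-\Ric(\omega_0)$. Since $K_M$ is nef,
the K\"ahler--Ricci flow
\[\partial_t\omega_t=-\Ric(\omega_t)\]
starting at $\omega_0$ exists for all $t\ge0$ (\cite{TZ}; see also \cite{SW},
\S3). Let $|\cdot|_t$ be the norm defined by $\omega_t$, and
$\Delta=\tr_{\omega_t}i\partial\db$. We write $A\lesssim B$ if $A\le cB$ with a
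constant $c>0$ independent of $t\ge1$ and of the point of $M$. We write $A\asymp B$
if also $B\lesssim A$. From $[\omega_t]=[\omega_0]+t\kappa$ we get
\begin{equation}\label{growth}
\int_M\omega_t^k\wedge\omega_0^{m-k}\asymp t^{\min(k,\nu)}.
\end{equation}

The next lemma is the parabolic form of Bochner's principle. The computation is
familiar from the heat flows of Eells--Sampson and Donaldson (\cite{ES},
\cite{Do}).

\begin{lemma}\label{bounded}
Every holomorphic section $s$ of $T_M^{\otimes p}\otimes(\Omega_M^1)^{\otimes q}$
satisfies $|s|_t\lesssim1$. The same holds for tensors with values in a fixed
hermitian holomorphic bundle $E$, provided its mean curvature
$R_E=\tr_{\omega_t}i\Theta_E$ satisfies $(R_Es,s)\le0$ for all $t$.
\end{lemma}

\begin{proof}
Let $R$ be the mean curvature of the tensor bundle. Bochner's formula is
\[\Delta|s|^2=|\nabla s|^2-(Rs,s)-(R_Es,s).\]
As $\omega_t$ is K\"ahler, $R$ is induced by the Ricci endomorphism of $T_M$. So
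the flow equation gives $\partial_t|s|^2=-(Rs,s)$. Hence
$(\partial_t-\Delta)|s|^2\le0$, and $\max_M|s|_t$ does not increase.
\end{proof}

\subsection{Even dimension}\label{even}
Let $m=2n\ge4$. By (\ref{LK}), after an \'etale cover of degree at most two we may
assume that $K_M+nL$ is trivial. This does not change $\nu$. The complex linear
Hodge star of $g$ is then globally defined and gives holomorphic isomorphisms
\[\star:\Omega^n_M\simeq\Omega_M^n,\qquad
\star:\Omega_M^{n-1}\otimes L^*\simeq\Omega_M^{n+1}.\]
They act on $(0,q)$--forms with values in these bundles and commute with $\db$. In
particular $\star$ is an automorphism of $H^n(M,\Omega^n_M)=H^{n,n}(M)$.

\begin{proof}[Proof of Proposition~\ref{key} for even $m$]
Assume $\nu>0$ and put $r=\min(\nu,n)$. The class
\[b=\star(\kappa^r[\omega_0]^{n-r})\in H^{n,n}(M)\]
is nonzero, because $\kappa^r[\omega_0]^{m-r}>0$. We claim that it is primitive.
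Write $\omega_0=\sum\alpha_k\wedge d\bar z^k$, let $\iota_k$ be contraction with
the $L^*$--valued vector field $\langle\alpha_k,\cdot\rangle$, and put
$\iota=\sum d\bar z^k\wedge\iota_k$. This is a derivation, and
$\iota\beta=\langle\omega_0,\beta\rangle$ on $(1,1)$--forms. In particular
$\iota\omega_0=0$. The star exchanges exterior product and contraction, so
\[\omega_0\wedge\star(\eta^r\wedge\omega_0^{n-r})
=\pm\star\iota(\eta^r\wedge\omega_0^{n-r})
=\pm r\star\big(\langle\omega_0,\eta\rangle\wedge\eta^{r-1}\wedge\omega_0^{n-r}\big).\]
This form is $\db$--exact by Lemma~\ref{exact}, which proves the claim. The
Hodge--Riemann relations now give $\int b\wedge\bar b\ne0$.

The class $b_t=\star([\omega_0]+t\kappa)^n$ is a polynomial in $t$ with leading
term $\binom nr t^r\,b$. Its $\omega_t$--harmonic representative $\beta_t$ has the
least $L^2$--norm in the Dolbeault class, and this class contains
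$\star(\omega_t^n)$. Applying Lemma~\ref{bounded} to the holomorphic tensor $\star$,
we find
\[t^{2r}\lesssim\Big|\int_M\beta_t\wedge\bar\beta_t\Big|
\lesssim\int_M|\beta_t|_t^2\,\omega_t^m
\le\int_M|{\star}(\omega_t^n)|^2_t\,\omega_t^m
\lesssim\int_M\omega_t^m\asymp t^\nu\]
for large $t$. Thus $2\min(\nu,n)\le\nu$. Since $\nu>0$, this forces $\nu=m$.
\end{proof}

\subsection{Odd dimension}\label{odd}
Let $\lmax$ and $\lmin$ be the largest and the smallest eigenvalue of $\omega_t$
with respect to $\omega_0$, and let $v_t=\omega_t^m/\omega_0^m$. Then
\begin{equation}\label{traces}
\omega_t\wedge\omega_0^{m-1}\asymp\lmax\,\omega_0^m,\qquad
\omega_t^{m-1}\wedge\omega_0\asymp\lmin^{-1}\,\omega_t^m.
\end{equation}
The first estimate below is the one that uses $g$. The second is known in general
(\cite{GPSS}, \S9, and \cite{GT}), and we recall its proof.

\begin{lemma}\label{eigen}
We have $\lmax\lmin\asymp v_t^{2/m}$ and $v_t\lesssim t^\nu$.
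\end{lemma}

\begin{proof}
By (\ref{LK}), $\omega_t$ induces a metric on $L$, and it satisfies
$|\cdot|_t^2=v_t^{2/m}|\cdot|_0^2$. The $m$--th tensor powers of $g$ and $g^{-1}$ are
holomorphic tensors, so Lemma~\ref{bounded} gives $|X|_t\asymp|g(X)|_t$ for
$X\in T_M$, also at $t=0$. The maximum of $|\cdot|_t^2/|\cdot|_0^2$ is $\lmax$ on a
fiber of $T_M$, and it is $v_t^{2/m}/\lmin$ on a fiber of $\Omega^1_M\otimes L$. This
proves the first estimate.

Let $\varphi=\int_0^t\log v_s\,ds$, so that
$\omega_t=\omega_0+t\eta+i\partial\db\varphi$. Taking the trace of this equation and
of its time derivative gives
\[(\partial_t-\Delta)(\varphi+mt-t\log v_t)=\tr_{\omega_t}\omega_0>0.\]
By the maximum principle, $\log v_t\le m+\varphi/t$. For $t\ge1$ the
$\omega_0$--Laplacian of $\varphi/t$ is uniformly bounded below. By Green's formula,
$\max\varphi/t$ exceeds the $\omega_0^m$--average of $\varphi/t$ by at most a
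constant. By Jensen's inequality and (\ref{growth}), the average of $\log v_s$ is at
most $\nu\log t+O(1)$ for all $s\le t$. The same then holds for the average of
$\varphi/t$.
\end{proof}

Flatness is used only to produce the following form.

\begin{lemma}\label{chi}
Let $m$ be odd and let $M$ have a quadric structure. Then there is a smooth closed
$(1,1)$--form $\chi\ge0$, of constant rank outside a proper analytic subset, such
that $\chi\lesssim\omega_t$ and $2m[\chi]-\kappa$ is pseudoeffective.
\end{lemma}

\begin{proof}
For odd $m$ we have $\Aut(\Q_m)=SO(m+2,\KC)$. So the monodromy defines a flat bundle
$V$ of rank $m+2$, and $\psi^*\O(-1)$ descends to a holomorphic line subbundle
$S\subset V$ with $mS\simeq K_M$. Let $W$ be an irreducible flat quotient of $V$. The
map $S\lra W$ is not identically zero, since the open set
$\psi(\tilde M)\subset\Q_m$ lies in no hyperplane.

By Corlette's theorem (\cite{Co}; see \cite{Si}, \S1) an irreducible flat bundle on
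a compact K\"ahler manifold has a hermitian metric with the following property. If
the flat connection is written $D+\theta+\theta^*$, with $D$ unitary and $\theta$ of
type $(1,0)$, then
\[D\theta=0,\qquad\theta\wedge\theta=0,\qquad D^2=-[\theta,\theta^*].\]
Apply this to $W$ and put $\chi=i\,\tr(\theta\wedge\theta^*)$. This form is closed
and semipositive. Its rank is that of $\theta:T_M\lra E=\End\,W$, which is
holomorphic for $D^{0,1}$. Write $\theta=\sum\theta_kdz^k$ in an
$\omega_t$--unitary coframe at a point, and consider the hermitian endomorphism
$B=\sum[\theta_k,\theta_k^*]$. Then
\[(R_E\theta,\theta)=-\sum_k\tr([B,\theta_k]\theta_k^*)=-\tr(B^2)\le0.\]
Lemma~\ref{bounded} gives $\tr_{\omega_t}\chi=|\theta|_t^2\lesssim1$.

For the holomorphic structure of the flat connection, the Chern connection of $W$
is $D-\theta+\theta^*$. Its curvature is $\Theta=-2[\theta,\theta^*]$. If $s$ is the
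image in $W$ of a local holomorphic frame of $S$, then as currents
\[-i\partial\db\log|s|^2\le(i\Theta s,s)/|s|^2\le2\chi.\]
The left hand side represents $2\pi c_1(S)=\kappa/m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} for odd $m$]
Suppose $0<\nu<m$. We show $2\nu=m$, which is absurd. By (\ref{traces}) and
Lemma~\ref{eigen},
\[\omega_t^{m-1}\wedge\omega_0\asymp v_t^{1-2/m}\lmax\,\omega_0^m
\lesssim t^{\nu-2\nu/m}\,\omega_t\wedge\omega_0^{m-1}.\]
Integration gives $t^\nu\lesssim t^{\nu-2\nu/m+1}$, that is $2\nu\le m$.

For the opposite inequality let $j\in\{0,\dots,m-\nu\}$ be maximal with
$[\chi]^j\kappa^\nu[\omega_0]^{m-j-\nu}>0$. All three classes are nef, so
\begin{equation}\label{j}
\int_M\chi^j\wedge\omega_t^{m-j}\asymp t^\nu,\qquad
\int_M\chi^{j+1}\wedge\omega_t^{m-j-1}\lesssim t^{\nu-1}.
\end{equation}
By Lemma~\ref{chi}, replacing one factor $\kappa$ by $2m[\chi]$ does not decrease
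the intersection number defining $j$. So $\chi^{j+1}$ is not identically zero. Hence
the $(j+1)$--st largest eigenvalue $a$ of $\chi$ with respect to $\omega_0$ is
positive almost everywhere.

Put $\mu_t=\chi^j\wedge\omega_t^{m-j}$. We have
$\mu_t\lesssim\omega_t^m\lesssim t^\nu\omega_0^m$ by Lemmas~\ref{chi} and
\ref{eigen}. So for a small $\varepsilon>0$, independent of $t$, the set
$\{a<\varepsilon\}$ carries at most half of the mass of $\mu_t$. Therefore
$t^\nu\lesssim\int\sqrt a\,\mu_t$.

By the minimax principle, the $(j+1)$--st largest eigenvalue of $\chi$ with respect
to $\omega_t$ is at least $a/\lmax$. Together with (\ref{traces}) this gives
\[\frac a{\lmax}\,\mu_t\lesssim\chi^{j+1}\wedge\omega_t^{m-j-1},\qquad
\frac1{\lmin}\,\mu_t\lesssim\omega_t^{m-1}\wedge\omega_0.\]
Now use $\lmax\lmin\lesssim t^{2\nu/m}$, the Cauchy--Schwarz inequality, (\ref{j})
and (\ref{growth}):
\[t^\nu\lesssim\int_M\sqrt a\,\mu_t
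\lesssim t^{\nu/m}\Big(\int_M\frac a{\lmax}\,\mu_t\Big)^{1/2}
\Big(\int_M\frac1{\lmin}\,\mu_t\Big)^{1/2}
\lesssim t^{\nu/m+\nu-1/2}.\]
Hence $2\nu\ge m$.
\end{proof}

\end{document}
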